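\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Pol}{\mathcal{P}ol}
\newcommand{\st}{\mathbf{St}}
\newcommand{\SA}{\mathbf{S}(A)}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thi}{Theorem}
\newtheorem{pin}{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{noti}{Notation}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{The noetherian property for polynomial functors\\ over an arbitrary ring}
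\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\SA$ be the category of free modules of finite rank over a ring $A$, with split monomorphisms. Djament proved that weakly polynomial functors from $\SA$ to a locally noetherian category $\A$ form a locally noetherian category when $A$ is finite, and a locally almost noetherian one when $A=\Z$. We determine all the pairs $(A,\A)$ for which either conclusion holds, and we do the same for the stable category. Djament's theorem for $\Z$ extends to every subring of a number field. It fails, already in degree $2$, for $\Z[t]$, $\F_p[t]$ and $\Z[1/2][t]/(t^2)$.
\end{abstract}

\noindent
{\em Keywords}: polynomial functors; noetherian objects; quotient categories; elementary matrices; orders.

\smallskip

\noindent
{\em MSC 2020}: 18A25; 18E35; 16P40; 20G35.

\section*{Introduction}

Let $A$ be a ring, not necessarily commutative. We write $\SA$ for the category of free right $A$-modules of finite rank in which a morphism is a monomorphism together with a retraction. Following Djament and Vespa \cite{DV}, a functor from $\SA$ to a Grothendieck category $\A$ is {\em weakly polynomial} if it becomes polynomial in the stable category $\st(\SA,\A)$. Suppose that $\A$ is locally noetherian. The main theorem of Djament's article \cite[Théorème~1]{Dj} says that these functors form a locally noetherian category if $A$ is finite, and a locally almost noetherian category if $A=\Z$. Our first result gives the exact range of the second statement.

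\begin{thi}\label{th1}
For any ring $A$, the following are equivalent.
\begin{enumerate}
\item For every locally noetherian Grothendieck category $\A$, the category of weakly polynomial functors $\SA\to\A$ is locally almost noetherian.
\item The category $\Pol_2(\SA,\Ab)$ of stable objects of degree at most $2$ is locally noetherian.
\item There is a two-sided ideal $\n$ of $A$, finitely generated as an abelian group, such that $A/\n$ is torsion-free and $(A/\n)\otimes\Q$ is a finite-dimensional semisimple $\Q$-algebra (possibly zero).
\end{enumerate}
\end{thi}

(We use the definition that accompanies Djament's theorem. A functor is {\em almost noetherian} if, for some $n$, its restriction to the full subcategory of the $A^m$ with $m\geq n$ is noetherian. A category of functors is {\em locally almost noetherian} if it is generated by such functors.)

Condition 3 holds for every ring whose additive group is finitely generated. It also holds for $\Z[1/n]$, $\Z_{(p)}$, $\Q$, and every subring of a number field or of a finite-dimensional division algebra over $\Q$. A finitely generated commutative ring satisfies it if and only if $\Omega^1_{A/\Z}$ is a finitely generated abelian group (Corollary~\ref{omega}).

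The question can also be settled for each target category separately. Let $\Lambda$ be $\F_p$ or a subring of $\Q$. We call $A$ {\em $\Lambda$-admissible} if $A\otimes\Lambda$ satisfies condition~3 with $\n$ finitely generated over $\Lambda$. Each category $\A$ has a set of {\em associated} rings $\Lambda$, read off from its noetherian objects (Definition~\ref{adm}). Finally, $(E)$ denotes the condition that the elementary group $E_m(A)$ is transitive on unimodular columns for all large $m$. It holds whenever $A$ has finite stable rank.

\begin{thi}\label{th2}
Let $A$ be any ring and $\A\neq0$ a locally noetherian Grothendieck category.
\begin{enumerate}
\item The category $\Pol_d(\SA,\A)$ is locally noetherian for all $d$ if and only if it is so for $d=2$, if and only if $A$ is $\Lambda$-admissible for every $\Lambda$ associated with $\A$.
\item The category of weakly polynomial functors $\SA\to\A$ is locally almost noetherian if and only if these conditions hold and $A$ satisfies $(E)$.
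\item It is locally noetherian if and only if $A$ is finite.
\end{enumerate}
\end{thi}

The proof in \cite{Dj} rests on functors whose values are noetherian in $\A$. For $\A=\Ab$, this confines it to rings with finitely generated additive group. We use instead the action of $E_m(A)$ on $F(A^m)$, in three steps. First we replace the polynomial condition by unipotence relations, which need only be checked on a generator. This step gives a result of independent interest.

\begin{pin}\label{pin}
If $A$ satisfies $(E)$ and $\A$ is locally noetherian, every finitely generated weakly polynomial functor $\SA\to\A$ is strongly polynomial.
\end{pin}

Next we study, one prime at a time, the quotient of $\Z[E_m(A)]$ through which the action factors. This shows that $F(A^m)$ is a noetherian representation for large $m$. The last step passes from these representations to $F$, by a property of the section functor proved in \cite{Dj}. The converse comes from traces of matrices with entries in a bimodule.

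\smallskip

For finite $A$, Putman and Sam \cite{PS1,PS2} showed that all finitely generated functors on $\SA$ with values in modules over a noetherian ring are noetherian, polynomial or not. Harman \cite{Ha} proved the noetherian property for finitely generated functors on $\mathbf{S}(\Z)$ with finite-dimensional values, over $\mathbb{C}$ and over fields of positive characteristic. We add nothing about non-polynomial functors. Miller, Patzt and Petersen \cite{MPP} bound the degrees of presentation of polynomial coefficient systems; this does not control their subfunctors. The closest result for general rings is that of Djament and Touzé \cite{DT}. They prove that polynomial functors from the {\em additive} category of finitely generated projective $A$-modules to $\Ab$ form a locally noetherian category, for every finitely generated commutative ring $A$. Theorem~\ref{th1} shows that the analogue for $\SA$ is false.

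Several of our tools are borrowed. Studying representations through the Steinberg relations and logarithms of elementary matrices is a standard method in superrigidity; see \cite{BMS,Ra}, and \cite[§\,9]{DTV} for a link with polynomial functors. The last step of Proposition~\ref{ring} adapts the usual criterion for flat ring epimorphisms \cite[ch.~XI]{St}. The obstruction of §\,\ref{traces} was suggested by the differentials that appear in the $K_2$ of dual numbers \cite{vdK} and in central extensions of $\mathfrak{sl}_m(A)$ \cite{KL}.

\begin{noti}
Tensor products are over $\Z$ unless stated otherwise. For an object $B$ of $\A$ and a set $X$, we write $B[X]$ for the sum of copies of $B$ indexed by $X$. The elementary matrices are $e_{ij}(a)$. For an abelian group $X$ and a prime $p$, we put $X_p=X\otimes\Z_p$ and $X_\Q=X\otimes\Q$.
\end{noti}

\section{Notation and reminders on polynomial functors (cf. \cite{DV,Dj})}

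A morphism $V\to W$ of $\SA$ is a pair $(v,u)$ of linear maps $v:V\to W$ and $u:W\to V$ with $uv=1$. Its {\em complement} is $\ker u$. We write $\iota:V\to V\oplus W$ for the standard morphism; it is fixed by $GL(W)$. We often keep the same name for an element of $F(V)$ and its image under $\iota$.

Let $\Theta$ be the category of the sets $\mathbf{m}=\{1,\dots,m\}$ and injections. It maps to $\SA$ by $S\mapsto A^S$. For a functor $F$ on either category, $F_m$ is its value on the $m$-th object. The shift $\tau_xF$ is $F(x\oplus-)$, and $\kappa_xF$ and $\delta_xF$ are the kernel and cokernel of $F\to\tau_xF$. We put $\kappa F=\sum_x\kappa_xF$. The functor $F$ is {\em stably null} if $\kappa F=F$, or equivalently if $F_\infty:=\operatorname{colim}_mF_m$ is zero. The quotient by the stably null functors is $\st$, with projection $\pi$ and section functor $s$.

The functor $F$ is {\em strongly} (resp. {\em weakly}) {\em polynomial} of degree at most $d$ if every $\delta_{x_0}\cdots\delta_{x_d}F$ is zero (resp. stably null). It is enough to test this with each $x_i$ equal to the object of rank one \cite[Rem.~3.3]{Dj}. The images under $\pi$ of the weakly polynomial functors of degree at most $d$ form the localising subcategory $\Pol_d$ of $\st$.

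Suppose that $\A$ is locally noetherian. A functor $\SA\to\A$ is finitely generated if and only if it is a quotient of a finite sum of functors $B[\SA(A^n,-)]$ with $B$ noetherian, and $\pi$ preserves finite generation \cite[Prop.~2.7, Cor.~2.4]{Dj}. Hence $\Pol_d(\SA,\A)$ is locally noetherian if and only if $\pi F$ is noetherian for every finitely generated $F$ of weak degree at most $d$. In the same way, the category of weakly polynomial functors is locally (almost) noetherian if and only if its finitely generated objects are (almost) noetherian.

We need three facts about functors from $\Theta$ to a Grothendieck category. They are Propositions 4.4, 1.1 and 6.4 of \cite{Dj}.
\begin{itemize}
\item[(a)] A functor is strongly polynomial of degree at most $d$ if and only if it is generated by its values on $\mathbf{0},\dots,\mathbf{d}$. We then say that it has {\em finite support}.
\item[(b)] The unit $F\to s\pi F$ is an isomorphism if and only if $\kappa_xF=\kappa_x\delta_xF=0$ for all $x$.
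\item[(c)] For each $d$ there is $q$ such that $\tau_{\mathbf q}sX$ is strongly polynomial of degree at most $d$ for all $X$ in $\Pol_d(\Theta,\A)$.
\end{itemize}

\begin{lm}\label{sat}
Let $M:\Theta\to\A$ have finite support, and let $N\subset M$ satisfy $\kappa(M/N)=0$. Then $N$ has finite support.
\end{lm}

\begin{proof}
Write $M$ as a quotient of $P=\bigoplus_{i\leq d}M_i[\Theta(\mathbf{i},-)]$, and let $K\subset P$ be the preimage of $N$. Each $\delta_xP$ has the same form as $P$, so $P=s\pi P$ by (b). Since $P/K$ embeds in $s\pi(P/K)$ and $s\pi$ is left exact, $K=s\pi K$. By (c) and (a), $K$ is generated in degrees at most $d+q$, and so is its quotient $N$.
\end{proof}

\section{Finiteness hypotheses on rings}

\subsection{Definitions and examples}

\begin{defi}\label{adm}
Let $\Lambda$ be $\F_p$ or a subring of $\Q$.
\begin{enumerate}
\item The ring $A$ is {\em $\Lambda$-admissible} if $A\otimes\Lambda$ has a two-sided ideal $\n$, finitely generated as a $\Lambda$-module, such that $\bar A=(A\otimes\Lambda)/\n$ is a torsion-free abelian group and $\bar A_\Q$ is a finite-dimensional semisimple $\Q$-algebra.
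\item Let $B\neq0$ be a noetherian object of $\A$. If $pB=0$, we say that $B$ has {\em type} $\F_p$. If every prime acts injectively on $B$, its type is the subring of $\Q$ generated by the inverses of the primes that act bijectively. We say that $\Lambda$ is {\em associated with} $\A$ if some noetherian object has type $\Lambda$.
\end{enumerate}
\end{defi}

If $B$ has type $\Lambda$, the functor $B\otimes_\Lambda-$ from $\Lambda$-modules to $\A$ is exact and faithful. For $\Lambda\subset\Q$, exactness holds because $B$ has no torsion. Faithfulness holds because a nonzero module contains $\Lambda$ or some $\Lambda/p\neq0$, and $B/pB\neq0$ for such $p$.

The torsion part of a noetherian object is killed by a nonzero integer. So every noetherian object has a finite filtration whose quotients each have a type.

\begin{ex}\label{field}
If $\Lambda$ is a field, $\Lambda$-admissibility means that $A\otimes\Lambda$ is finite-dimensional. The only ring associated with the category of vector spaces over a field $k$ is the prime field of $k$. The rings associated with $\Ab$ are $\Z$ and the $\F_p$.
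\end{ex}

A column $v\in A^m$ is {\em unimodular} if $uv=1$ for some row $u$. Recall that $A$ satisfies $(E)$ if $E_m(A)$ is transitive on unimodular columns for all large $m$.

\begin{lm}\label{trans}
\begin{enumerate}
\item If $(v,u):A\to A^m$ is a morphism and $v$ has a zero entry, then $(v,u)$ is in the $E_m(A)$-orbit of $\iota$.
\item Under $(E)$, for each $n$ the group $E_m(A)$ is transitive on $\SA(A^n,A^m)$ for all large $m$.
\item A $\Z$-admissible ring satisfies $(E)$ and is $\Lambda$-admissible for every $\Lambda$.
\end{enumerate}
\end{lm}

\begin{proof}
1. Elementary operations change the zero entry to $1$, clear the other entries, and bring $v$ to the first basis vector. Then $u=(1,u_2,\dots,u_m)$. The matrix $\prod_je_{1j}(u_j)$ fixes $v$ and takes $u$ to $(1,0,\dots,0)$.

2. The end of the previous argument treats $n=1$. Once the first coordinate is in standard position, what remains is a morphism $A^{n-1}\to A^{m-1}$, and we use induction.

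3. There is $r$ such that every finitely generated subgroup of $(A,+)$ has $r$ generators. For $m>r$, the Smith normal form gives an element of $SL_m(\Z)=E_m(\Z)$ that takes a given column to one with a zero entry. So 1 gives $(E)$. The ring $A/pA$ is finite, because $\bar A$ is torsion-free of finite rank. For $\Lambda\subset\Q$, use the ideal $\n\otimes\Lambda$.
\end{proof}

\subsection{Local structure of admissible rings}

Here $\Lambda$ is a subring of $\Q$, and $p$ ranges over the primes that are not invertible in $\Lambda$. We use the following facts on orders \cite[§§\,5, 10, 17]{Re}.
\begin{itemize}
\item The completions of a $\Lambda$-lattice can be changed at will at finitely many $p$.
\item A $\Lambda$-order in a semisimple $\Q$-algebra is maximal at all $p$ that do not divide its discriminant.
\item A maximal $\Z_p$-order is a product of maximal orders in simple algebras, and in each factor the nonzero two-sided ideals are the powers of the radical. Hence an idempotent two-sided ideal is generated by a central idempotent.
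\end{itemize}

\begin{lm}\label{local}
Let $A$ be a $\Lambda$-admissible $\Lambda$-algebra. There are a subalgebra $A_0$, central idempotents $\epsilon_p\in A_p$ and a central idempotent $\sigma\in A_\Q$ such that:
\begin{enumerate}
\item $A_0$ is a finitely generated $\Lambda$-module and $A/A_0$ is torsion;
\item $\epsilon_pA_p$ is a semisimple $\Q_p$-algebra and $(1-\epsilon_p)A_p\subset(A_0)_p$;
\item $\sigma A_\Q$ is semisimple, and $\sigma\epsilon_p=\epsilon_p$ in $A\otimes\Q_p$ for all $p$.
\end{enumerate}
\end{lm}

\begin{proof}
The $\Z_p$-module $A_p$ has finite rank and finite torsion. So it is the direct sum of a finitely generated module and a $\Q_p$-vector space $\Delta$ \cite[§\,16]{Ka}. The subspace $\Delta=\bigcap_jp^jA_p$ is a two-sided ideal. As $\bar A_p$ is torsion-free, $\Delta\cap\n_p$ is divisible. It is also finitely generated, hence zero. Thus $\Delta$ maps isomorphically onto an ideal of the semisimple algebra $\bar A\otimes\Q_p$. It is therefore semisimple, and its identity $\epsilon_p$ is a central idempotent of $A_p$.

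Choose a $\Lambda$-order $O$ of $\bar A_\Q$ inside $\bar A$. Then $O'(p)=(1-\epsilon_p)\bar A_p\times\epsilon_pO_p$ is a $\Z_p$-order between $O_p$ and $\bar A_p$. It equals $O_p$ whenever $O_p$ is maximal, so for almost all $p$. Hence the $O'(p)$ are the completions of an order contained in $\bar A$. Its preimage $A_0$ in $A$ satisfies 1 and 2.

Let $\sigma$ be the sum of the identities of the semisimple blocks of $A_\Q$. If $C$ is another block, the blocks of $C\otimes\overline{\Q}$ are Galois conjugates, so none is semisimple. Thus $C\otimes\Q_p$ has no nonzero semisimple direct factor, which gives 3.
\end{proof}

\section{Support of weakly polynomial functors}\label{support}

In this section the ring $A$ is arbitrary. For a linear map $h:V\to W$ or $h:W\to V$, let $[h]=1+h\in GL(V\oplus W)$, and put $\partial h=[h]-1$ in the group ring. Matrix multiplication shows that, for every morphism $\phi=(v,u):V\to W$,
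\begin{equation}\label{wh}
\big(V\xrightarrow{\phi}W\to V\oplus W\big)=[-u][v][-u]\circ\iota .
\end{equation}

\subsection{Unipotent elements}

\begin{defi}
Let $F:\SA\to\Ab$ be a functor and $D\geq1$. An element $x\in F(V)$ is {\em $D$-unipotent} if, for every object $W$,
$$\partial h_1\cdots\partial h_D\,x=0\quad\text{in }F(V\oplus W)$$
whenever the $h_k$ all lie in $\Hom(V,W)$ or all lie in $\Hom(W,V)$. For $F:\SA\to\A$, we apply this to morphisms $x:B\to F(V)$, viewed as elements of the functor $\Hom(B,F(-))$.
\end{defi}

\begin{lm}\label{subf}
The elements that satisfy either one of these two families of relations form a subfunctor. In particular, so do the $D$-unipotent elements.
\end{lm}

\begin{proof}
Let $\phi:V\to V'$ have complement $C$. Write $h:V'\to W$ as $h'+h''$, with $h'$ zero on $C$ and $h''$ zero on $V$. Then $[h]=[h'][h'']$, all these matrices commute, and $[h'']$ fixes the morphism $V\to V'\oplus W$. So $\prod_k\partial h_k\cdot\phi x$ is the image of $\prod_k\partial(h_k|_V)\,x$ under $\phi\oplus1_W$. Maps $W\to V'$ are treated in the same way.
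\end{proof}

\begin{pr}\label{unip}
Let $F:\SA\to\A$ be weakly polynomial of degree less than $D$, and let $x:B\to F(V)$ with $B$ noetherian. Then $x$ becomes $D$-unipotent in $F(V\oplus Y)$ for some $Y$.
\end{pr}

\begin{proof}
We treat maps with source $V$. The other family follows by reversing the arrows, and Lemma~\ref{subf} lets us combine the two.

For $1\leq k\leq D$, let $U_k=V_k\oplus V'_k$ be a sum of two copies of $V$, with inclusions $w_k,w'_k:V\to U_k$. Choose $g_k\in GL(U_k)$ with $g_kw_k=w_k+w'_k$, and put $U=\bigoplus U_k$. The endomorphism $\theta=\prod_k(g_k-1)$ of $\tau_UF$ factors through $\delta_{U_1}\cdots\delta_{U_D}F$, so its image is stably null. Since $g_k$ fixes $x$ and $g_k[h]g_k^{-1}=[g_kh]$, we have
$$\theta\prod_k[w_k]\,x=\prod_k\big([w_k+w'_k]-[w_k]\big)x=\prod_k[w_k]\prod_k\partial w'_k\,x .$$
Hence $\prod_k\partial w'_k\,x$ factors through $\kappa F$. As $B$ is noetherian, it vanishes in $F(V\oplus Y)$ for some $Y=U\oplus Z$.

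Now take $h_1,\dots,h_D:V\to W$. For each $J\subset\{1,\dots,D\}$, some element of $GL(Y\oplus W)$ takes $w'_k$ to $w'_k+h_k$ for $k\in J$ and fixes the other $w'_k$. It also fixes $x$. So, in $F(V\oplus Y\oplus W)$,
$$\prod_{k\in J}\partial(w'_k+h_k)\prod_{k\notin J}\partial w'_k\;x=0 .$$
The alternating sum over $J$ gives $\prod_k[w'_k]\prod_k\partial h_k\,x=0$, whence $\prod_k\partial h_k\,x=0$. Finally, $[h]$ fixes $x$ for every $h:Y\to W$. So the relation holds for all $h_k:V\oplus Y\to W$, as in Lemma~\ref{subf}.
\end{proof}

The next lemma transfers these relations to matrices in $GL(V)$ itself.

\begin{lm}\label{heis}
Let $y\in F(V_1\oplus V_2)$ be $D$-unipotent, and let $h_1,\dots,h_{2D-1}:V_1\to V_2$ each factor through $A^n$. Then $\partial h_1\cdots\partial h_{2D-1}\,y$ vanishes in $F(V_1\oplus V_2\oplus A^{n(2D-1)})$.
\end{lm}

\begin{proof}
Write $h_k=b_ka_k$ with $a_k:V_1\to W_k$ and $b_k:W_k\to V_2$, where the $W_k$ are independent copies of $A^n$. Then $[b_k][a_k]=[h_k][a_k][b_k]$, and $[h_k]$ commutes with $[a_k]$ and $[b_k]$. Therefore
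$$\partial h_k=([a_k][b_k])^{-1}(\partial b_k\,\partial a_k-\partial a_k\,\partial b_k).$$
Factors with different indices commute. So each term in the expansion of $\prod_k\partial h_k$ can be arranged to end either with $D$ factors $\partial a_k$ or with $D$ factors $\partial b_k$. Such a term kills $y$.
\end{proof}

\subsection{The universal case}\label{univ}

Fix $n,D\geq1$. Let $Q_{n,D}$ be the quotient of $\Z[\SA(A^n,-)]$ by the relations that make its generator $x$ $D$-unipotent. Morphisms $Q_{n,D}\to F$ correspond to $D$-unipotent elements of $F(A^n)$. By Lemma~\ref{subf}, all elements of $Q_{n,D}$ are $D$-unipotent. Put
$$M_m=\Z[E_m(A)]\,x\subset Q_{n,D}(A^m)\quad(m>n),\qquad M_m=0\quad(m\leq n).$$
For $m>n$, every morphism $A^n\to A^m$ that comes from $\Theta$ has the form $g\iota$, with $g$ a signed permutation matrix of determinant $1$. So $M$ is a subfunctor of the restriction of $Q_{n,D}$ to $\Theta$. Set
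$$c=n+6D,\qquad m_0(n,D)=c+2+2Dn .$$

\begin{pr}\label{bounded}
Let $m\geq m_0(n,D)$.
\begin{enumerate}
\item The group $M_m$ is the sum of the images of $M_c$ under the injections $\mathbf c\to\mathbf m$.
\item For all $i\neq j$ and all $a_k\in A$, the product $\prod_{k=1}^{2D-1}(e_{ij}(a_k)-1)$ kills $M_m$.
\item Let $\Lambda$ be $\F_p$ or a subring of $\Q$. If $A\otimes\Lambda$ is a finitely generated $\Lambda$-module, so is $M_m\otimes\Lambda$.
\end{enumerate}
\end{pr}

\begin{proof}
1. Write $Q=Q_{n,D}$, and let $M'\subset M_m$ be the sum in question. It contains $x$. We claim that it contains the image of $Q(A^S)$ for every $S\subset\mathbf m$ with $|S|\leq c+2$. The claim shows that $M'$ is stable under each $e_{ij}(a)$, so that $M'=M_m$.

The group $Q(A^S)$ is spanned by the elements $\phi x$, for $\phi=(v,u):A^n\to A^S$. Choose $T\subset\mathbf m\setminus S$ with $n$ elements, and let $x_T$ be the image of $x$ under $A^n\simeq A^T$. By \eqref{wh},
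\begin{equation}\label{word}
\phi x=[-u][v][-u]\,x_T\quad\text{in }Q(A^m).
\end{equation}
Split $v=\sum_{s\in S}v_s$ into its rows, so that $[v]=\sum_{Y\subset S}\prod_{s\in Y}\partial v_s$. At least $n(2D-1)$ indices lie outside $S\cup T$. By Lemma~\ref{heis}, the terms with $|Y|\geq2D-1$ kill the image of $Q(A^{S\cup T})$ in $Q(A^m)$. On this image, $[v]$ therefore acts as an integral combination of matrices $[\sum_{s\in Y}v_s]$ with $|Y|\leq2D-2$. The same holds for $[-u]$, split into its columns. So $\phi x$ is a combination of elements $gx_T$, where $g$ is a product of elementary matrices with indices in a set $T\cup Y$ and $|Y|\leq6D-6$. These elements lie in $M'$.

2. By 1, it suffices to treat an element that comes from $Q(A^S)$, with $i,j\in S$ and $|S|\leq c+2$. Apply Lemma~\ref{heis} with $V_1=A^{\{j\}}$.

3. By 1, the elements \eqref{word} with $|S|=c$ span $M_m$. There are finitely many pairs $(S,T)$. For each of them, $[-u][v][-u]$ is a product of $3nc$ elementary matrices in fixed positions. Let $I$ be the augmentation ideal of the group ring of $(A,+)$. By 2, $M_m$ is a quotient of a finite sum of copies of $(\Z[A]/I^{2D-1})^{\otimes3nc}$. Since $I^j/I^{j+1}$ is a quotient of $A^{\otimes j}$, the result follows.
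\end{proof}

\begin{cor}\label{order}
Let $m\geq m_0(c,D)$ and $\Lambda\subset\Q$. Let $A'$ be a subring of $A$ such that $A'\otimes\Lambda$ is a finitely generated $\Lambda$-module, and let $R'$ be the image of $\Z[E_m(A')]$ in $\operatorname{End}(M_m)$. Then $R'\otimes\Lambda$ is a finitely generated $\Lambda$-module.
\end{cor}

\begin{proof}
Let $z$ be the generator of $Q_{c,D}$. Suppose that $r\in\Z[E_m(A')]$ kills $f_*z$ for every injection $f:\mathbf c\to\mathbf m$. By the universal property, $r$ kills $f_*y$ for every $y\in M_c$. So it kills $M_m$, by Proposition~\ref{bounded}.1. Thus $R'$ is a subquotient of a finite sum of copies of $\Z[E_m(A')]z$.

The element $z$ remains $D$-unipotent when $Q_{c,D}$ is restricted to $\mathbf S(A')$. So $\Z[E_m(A')]z$ is a quotient of the group $M_m$ attached to $(A',c,D)$. Apply Proposition~\ref{bounded}.3 to that group, and use that $\Lambda$ is flat and noetherian.
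\end{proof}

\section{Finiteness properties of unipotent representations}

Fix $m\geq5$. A {\em unipotent system} of $A$ in a ring $R$ is a family of homomorphisms $e_{ij}:(A,+)\to R^\times$, for $1\leq i\neq j\leq m$, with two properties. First, the Steinberg relations hold:
$$[e_{ij}(a),e_{kl}(b)]=1\ \ (j\neq k,\ i\neq l),\qquad[e_{ij}(a),e_{jl}(b)]=e_{il}(ab)\ \ (i\neq l).$$
Second, for each $(i,j)$, all sufficiently long products of elements $e_{ij}(a)-1$ are zero.

\subsection{Extension of scalars}

\begin{lm}\label{ext}
Consider a unipotent system of $A$ in $R$. Let $k$ be a subring of $\Q$, or $\Z_p$, or $\Q_p$.
\begin{enumerate}
\item The formula $e_{ij}(a\otimes\lambda)=\sum_t\binom{\lambda}{t}(e_{ij}(a)-1)^t$ defines a unipotent system of $A\otimes k$ in $R\otimes k$, naturally in $k$.
\item If $A\otimes k=C\times C'$, every $e_{ij}(C)$ commutes with every $e_{i'j'}(C')$.
\item Suppose that $k$ is a field, $R\otimes k$ is finite-dimensional, and $C$ is a finite-dimensional semisimple direct factor of $A\otimes k$. Then the $k$-algebra generated by the $e_{ij}(C)$ is semisimple.
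\end{enumerate}
\end{lm}

\begin{proof}
1. The binomial coefficients lie in $k$. Put $u^\lambda=\sum_t\binom\lambda t(u-1)^t$ for $u$ unipotent. For commuting unipotent $u,v$ we have
$$u^{\lambda+\mu}=u^\lambda u^\mu,\qquad(uv)^\lambda=u^\lambda v^\lambda,\qquad(u^\lambda)^\mu=u^{\lambda\mu}.$$
Indeed it is enough to check this in truncated polynomial rings over $k$. These embed in $\Q$-algebras, where $u^\lambda=\exp(\lambda\log u)$. So $e_{ij}$ is a well-defined homomorphism on $A\otimes k$. The nilpotence condition and the first Steinberg relation are clearly inherited.

For the second relation, suppose that $uvu^{-1}=wv$, where $u,v,w$ are unipotent and $w$ commutes with $u$ and $v$. Then $uv^\mu u^{-1}=w^\mu v^\mu$, that is, $v^{-\mu}uv^\mu=w^\mu u$. Raising to the power $\lambda$ gives $[u^\lambda,v^\mu]=w^{\lambda\mu}$. This proves the relation on pure tensors, and both sides are biadditive.

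2. Since $CC'=C'C=0$, this follows from the relations unless $(i',j')=(j,i)$. In that case write $e_{ji}(b)=[e_{jl}(b),e_{li}(1_{C'})]$ with $l\neq i,j$.

3. The maps $\ell_{ij}=\log e_{ij}$ are $k$-linear on $C$. Taking logarithms in the Steinberg relations gives
$$[\ell_{ij}(a),\ell_{i'j'}(b)]=0\ \ (j\neq i',\ i\neq j'),\qquad[\ell_{ij}(a),\ell_{jl}(b)]=\ell_{il}(ab)\ \ (i\neq l).$$
By Kassel and Loday \cite{KL}, for $m\geq5$ the Lie algebra with this presentation is the universal central extension of $\mathfrak{sl}_m(C)=[\gl_m(C),\gl_m(C)]$. The latter is semisimple, so it is its own universal central extension. Our algebra is thus a finite-dimensional quotient of the enveloping algebra of a semisimple Lie algebra. It is semisimple by Weyl's theorem.
\end{proof}

\subsection{Main result}

\begin{pr}\label{ring}
Let $\Lambda\subset\Q$, let $A$ be $\Lambda$-admissible, and let $R$ be a ring generated by a unipotent system of $A$. Assume that, for each subring $A'\subset A$ with $A'\otimes\Lambda$ finitely generated as a $\Lambda$-module, the subring $R'$ generated by the $e_{ij}(A')$ has the same property. Let $B$ be a noetherian object of type $\Lambda$ in a Grothendieck category. Then $B\otimes R$ satisfies the ascending chain condition on subobjects stable under left multiplication by $R$.
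\end{pr}

\begin{proof}
By Lemma~\ref{ext}, we may replace $A$ and $R$ by $A\otimes\Lambda$ and $R\otimes\Lambda$. Take $A_0$, $\epsilon_p$ and $\sigma$ from Lemma~\ref{local}. Let $R_0$ be the $\Lambda$-algebra generated by the $e_{ij}(A_0)$. The hypothesis, applied to the preimage of $A_0$ in the original ring, shows that $R_0$ is a finitely generated $\Lambda$-module.

In $R_\Q$ we have $e_{ij}(a)=e_{ij}(\nu a)^{1/\nu}$ for every integer $\nu>0$. So $R/R_0$ is torsion and $R_\Q$ is finite-dimensional. If $\Lambda=\Q$, then $R=R_0$ and we are done. Otherwise let $p$ range over the primes that are not invertible in $\Lambda$.

\smallskip

{\em Step 1: there is a central idempotent $f_p\in R_p$ such that $p$ is invertible in $f_pR_p$ and $(1-f_p)R_p=(1-f_p)(R_0)_p$.}

Let $I\subset R_p$ be the non-unital $\Z_p$-algebra generated by all $e_{ij}(a)-1$ with $a\in\epsilon_pA_p$. Let $J\subset I$ be the subalgebra obtained from one pair $(i,j)$. The map $a\mapsto e_{ij}(a)-1$ is additive modulo $J^2$, and $\epsilon_pA_p$ is divisible, so $J=pJ+J^2$. As $J$ is nilpotent, $J=pJ$. It follows that $I=pI$. Next, the identity
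\begin{equation}\label{comm}
[u,v]-1=\big((u-1)(v-1)-(v-1)(u-1)\big)u^{-1}v^{-1},
\end{equation}
applied to $e_{ij}(a)=[e_{il}(a),e_{lj}(\epsilon_p)]$, shows that $I=I^2$.

The image of $I$ in $R\otimes\Q_p$ is a $\Q_p$-subspace. It is an ideal of the semisimple algebra given by Lemma~\ref{ext}.3, so it has an identity element. Lift this element to $f_p\in I$. For $x\in I$, the elements $f_px-x$ and $xf_p-x$ are torsion. Since $I$ is divisible, they annihilate $I$ on both sides. So $f_p$ is an identity for $I^2=I$.

Now $R_p$ is generated by $I$ and the $e_{ij}((1-\epsilon_p)A_p)$. The latter lie in $(R_0)_p$, and they commute with $I$ by Lemma~\ref{ext}.2. Hence $f_p$ is central. Since $f_p\in pI$ and $(1-f_p)I=0$, the assertion follows.

\smallskip

{\em Step 2: $f_p\in(R_0)_p$ for almost all $p$.}

Choose $\nu$ such that $A[1/\nu]$ is torsion-free and $\sigma\in A_0[1/\nu]$. Let $\Gamma\subset R_0[1/\nu]$ be the $\Lambda[1/\nu]$-algebra generated by the $e_{ij}(\sigma A_0[1/\nu])$. It is a finitely generated module, and $\Gamma_\Q$ is semisimple by Lemma~\ref{ext}.3. So for almost all $p$, the subring $\Gamma_p$ of $(R_0)_p$ is a maximal order. Fix such a $p$.

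We have $\epsilon_p\in(A_0)_p$ and $\epsilon_p(A_0)_p\subset\sigma(A_0)_p$. Let $I_0$ be the two-sided ideal of $\Gamma_p$ generated by the $e_{ij}(a)-1$ with $a\in\epsilon_p(A_0)_p$. By \eqref{comm} it is idempotent, so $I_0=f\Gamma_p$ for a central idempotent $f$ of $\Gamma_p$. Since $I_0\subset f_pR_p$, we get $ff_p=f$.

Conversely, let $a\in\epsilon_pA_p$, and choose $t$ with $p^ta\in\epsilon_p(A_0)_p$. Taking $p^t$-th roots in the $\Q_p$-algebra $f_pR_p$ shows that $e_{ij}(a)-1\in(e_{ij}(p^ta)-1)R_p$. Hence $(1-f)I=0$, and $ff_p=f_p$. Thus $f_p=f\in(R_0)_p$.

\smallskip

{\em Step 3: conclusion.}

By Steps 1 and 2, $(1-f_p)R_p$ is a finitely generated $\Z_p$-module for all $p$, and it lies in $(R_0)_p$ for almost all $p$. So there is a finitely generated $\Lambda$-submodule $R_1$ of $R$, containing $R_0$, with $(1-f_p)R_p\subset(R_1)_p$ for all $p$.

For a finitely generated $\Lambda$-submodule $H\subset R$, put $\mathfrak c=\{r\in R\mid rH\subset R_1\}$. By flatness, $\mathfrak c_p=\{r\in R_p\mid rH\subset(R_1)_p\}$. Since $R/R_1$ is torsion, $\mathfrak c_p$ contains $(1-f_p)+p^tf_p$ for large $t$, and this is a unit of $R_p$. As this holds for every $p$, we have $R\mathfrak c=R$. Write $1=\sum_ir_ic_i$ with $c_i\in\mathfrak c$.

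Let $X_H$ be the image of $B\otimes H$ in $B\otimes R$. For an $R$-stable subobject $L$, we obtain
$$L\cap X_H\subset\sum_ir_ic_i(L\cap X_H)\subset R\cdot(L\cap X_{R_1}).$$
The $X_H$ form a filtered family with union $B\otimes R$, so $L=R\cdot(L\cap X_{R_1})$. Thus $L$ is determined by a subobject of $X_{R_1}$. This object is noetherian, being a quotient of a finite sum of copies of $B$.
\end{proof}

\section{Finiteness properties of weakly polynomial functors}

\subsection{A criterion over $\Theta$}

Let $G:\Theta\to\A$ be a functor to a Grothendieck category. Suppose that each $G_m$ carries an action of a monoid $\Gamma_m$, and that the standard maps $G_m\to G_{m+1}$ are equivariant for given homomorphisms $\Gamma_m\to\Gamma_{m+1}$. Call a subfunctor $N$ {\em invariant} if each $N_m$ is stable under $\Gamma_m$.

\begin{pr}\label{chain}
Assume that $G$ has finite support and that $G_m$ is a noetherian representation of $\Gamma_m$ for all $m\geq m_1$. Let $(N^i)$ be an increasing sequence of invariant subfunctors. Then there is $i_0$ such that $N^i_m=N^{i_0}_m$ for all $i\geq i_0$ and all $m\geq m_1$.
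\end{pr}

\begin{proof}
Let $N=\bigcup_iN^i$, and let $\bar N$ be the preimage of $\kappa(G/N)$ in $G$. By Lemma~\ref{sat}, $\bar N$ is generated in degrees at most $g$, for some $g\geq m_1$. The object $\bar N_g$ is the filtered union, over $i$ and $j$, of the preimages in $G_g$ of the $N^i_{g+j}$. These preimages are $\Gamma_g$-stable, so one of them equals $\bar N_g$.

For $m\geq g+j$, every injection $\mathbf g\to\mathbf m$ factors through the standard injection $\mathbf g\to\mathbf{g+j}$. Hence $N^i_m=\bar N_m$ for all these $m$. Only finitely many values $m\geq m_1$ remain, and for each of them the sequence $(N^i_m)_i$ is stationary.
\end{proof}

\begin{rem}
Djament asks in \cite[Rem.~5.8]{Dj} whether a strongly polynomial functor is noetherian as soon as each value is a noetherian representation of the corresponding monoid of endomorphisms. Proposition~\ref{chain}, with $m_1=0$, gives a positive answer for every source category generated monoidally by one object.
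\end{rem}

\subsection{Main results}

\begin{thm}\label{suff}
Let $\A$ be locally noetherian, and let $F:\SA\to\A$ be finitely generated and weakly polynomial.
\begin{enumerate}
\item If $A$ satisfies $(E)$, then $F$ is strongly polynomial.
\item If $A$ is $\Lambda$-admissible for every $\Lambda$ associated with $\A$, then $\pi F$ is noetherian.
\item If both hypotheses hold, then $F$ is almost noetherian.
\end{enumerate}
\end{thm}

\begin{proof}
Choose finitely many morphisms $x_i:B_i\to F(A^{n_i})$ that generate $F$, with $B_i$ noetherian. Put $B=\bigoplus B_i$. By Proposition~\ref{unip} and Lemma~\ref{subf}, there are $D$ and $n\geq\max(1,n_i)$ such that the morphism $B\to F(A^n)$ with components $\iota x_i$ is $D$-unipotent. It defines a morphism $B\otimes Q_{n,D}\to F$.

Let $G$ be the image of $B\otimes M$ in the restriction of $F$ to $\Theta$, where $M$ is as in §\,\ref{univ}. For $m>n$, the object $G_m$ is the sum of the images of the $gx_i$, for $g\in E_m(A)$. By Proposition~\ref{bounded}.1, $G$ has finite support. By \eqref{wh}, every $\phi x_i$ factors through $G$ after stabilisation, so $F/G$ is stably null on $\Theta$. Under $(E)$, Lemma~\ref{trans}.2 gives $G_m=F_m$ for large $m$. In that case $F$ has finite support on $\Theta$, which proves 1.

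Now assume admissibility, and let $m\geq m_0(c,D)$. We claim that $G_m$ is a noetherian representation of $E_m(A)$. After filtering $B$, it suffices to prove this for $B'\otimes M_m$, where $B'$ has some type $\Lambda$.
\begin{itemize}
\item If $\Lambda=\F_p$, then $M_m/pM_m$ is finite by Proposition~\ref{bounded}.3. So $B'\otimes M_m$ is a finite sum of copies of $B'$.
\item If $\Lambda\subset\Q$, let $R$ be the image of $\Z[E_m(A)]$ in $\operatorname{End}(M_m)$. By Proposition~\ref{bounded}.2, it is generated by a unipotent system. By Corollary~\ref{order}, Proposition~\ref{ring} applies to it. Since $M_m$ is a cyclic $R$-module, $B'\otimes M_m$ is a quotient of $B'\otimes R$.
\end{itemize}
This proves the claim, so Proposition~\ref{chain} applies to $G$ with $\Gamma_m=E_m(A)$.

Let $(F^i)$ be an increasing sequence of subfunctors of $F$. The $F^i\cap G$ are invariant, and $F^i/(F^i\cap G)$ is stably null. So $(F^i_\infty)$ is stationary, which proves 2.

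Under $(E)$, choose $m_1\geq m_0(c,D)$ with $G_m=F_m$ for all $m\geq m_1$. A subfunctor of the restriction of $F$ to the $A^m$ with $m\geq m_1$, extended by zero in lower degrees, is an invariant subfunctor of $G$. Proposition~\ref{chain} then gives 3.
\end{proof}

The first assertion is Proposition~\ref{pin}.

\section{Necessity of the hypotheses}

\subsection{Traces and admissibility}\label{traces}

For a ring $C$ and a $C$-bimodule $X$, let $[C,X]$ be the subgroup generated by the elements $[a,x]=ax-xa$. We say that a $\Lambda$-algebra $C$ has property $(T_\Lambda)$ if every cyclic bimodule $X$ is noetherian and, for every sub-bimodule $N\subset X$, the $\Lambda$-module
$$\big(N\cap[C,X]\big)/[C,N]$$
is finitely generated. This property passes to quotient rings. If $\Lambda\subset\Q$, it implies $(T_\Q)$ for $C_\Q$, by localisation, and $(T_{\F_p})$ for $C/pC$.

\begin{pr}\label{trace}
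If $\Pol_2(\SA,\A)$ is locally noetherian and $\Lambda$ is associated with $\A$, then $C=A\otimes\Lambda$ has property $(T_\Lambda)$.
\end{pr}

\begin{proof}
Let $X$ be a $C$-bimodule generated by $x_0$. Let $\gl(X)(A^m)$ be the module of $m\times m$ matrices with entries in $X$, on which $(v,u)$ acts by $\xi\mapsto v\xi u$. This functor is strongly polynomial of degree at most $2$. Write $x_{[ij]}$ for the matrix whose only nonzero entry is $x$, in position $(i,j)$. Let $F$ be the $\Lambda$-linear subfunctor generated by $(x_0)_{[12]}\in\gl(X)(A^2)$.

Take $B$ of type $\Lambda$. Then $B\otimes_\Lambda F$ is finitely generated and of weak degree at most $2$, so its image under $\pi$ is noetherian. Since $B\otimes_\Lambda-$ is exact and faithful, the submodules $F'_\infty$, for $\Lambda$-linear subfunctors $F'\subset F$, satisfy the ascending chain condition.

The module $F_\infty$ is stable under conjugation. For distinct $i,j,l$, conjugating $x_{[ij]}$ by $e_{li}(a)$ adds $(ax)_{[lj]}$, and conjugating it by $e_{jl}(-a)$ adds $(xa)_{[il]}$. So $F_\infty$ contains all off-diagonal matrices. Conjugating $x_{[ij]}$ by $e_{ji}(a)$ then shows that it contains $(ax)_{[jj]}-(xa)_{[ii]}$. Hence $F_\infty$ contains every matrix with trace in $[C,X]$.

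Let $N$ be a sub-bimodule, and let $H$ be a $\Lambda$-module with $[C,N]\subset H\subset N\cap[C,X]$. The matrices with entries in $N$ and trace in $H$ form a subfunctor $F_{N,H}$ of $\gl(X)$, because $\operatorname{tr}(v\xi u)\equiv\operatorname{tr}\xi$ modulo $[C,N]$. We have $(F_{N,H}\cap F)_\infty=(F_{N,H})_\infty$, and this module determines $N$ and $H$. Taking $H=[C,N]$ gives the chain condition on $N$. Fixing $N$ gives the chain condition on $H$.
\end{proof}

\begin{pr}\label{Tadm}
A $\Lambda$-algebra $C$ with property $(T_\Lambda)$ is $\Lambda$-admissible.
\end{pr}

\begin{proof}
Let $X=C\otimes C$, with $a(x\otimes y)b=ax\otimes yb$. The map $\mu:x\otimes y\mapsto yx$ kills $[C,X]$. For a left ideal $L$, the image of $L\otimes C$ is a sub-bimodule, which $\mu$ maps onto $L$. So $C$ is left noetherian.

\smallskip

{\em Suppose first that $\Lambda=k$ is a field.} We show that $C$ is algebraic over $k$. Suppose that $t\in C$ is transcendental. Let $T$ be the torsion submodule of $C$ for left multiplication by $k[t]$. It is a right ideal, and $k[t]\cap T=0$. Let $N$ be the image of the bimodule endomorphism
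$$\beta:X\to X,\qquad x\otimes y\mapsto xt\otimes y-x\otimes ty .$$
The map induced by $\beta$ on $C\otimes(C/T)$ has kernel $\operatorname{Tor}_1^{k[t]}(C,C/T)=0$. Thus $\ker\beta\subset C\otimes T$, and $\beta(z)\mapsto\mu(z)$ is a well-defined map $N\to C/T$. It kills $[C,N]$. For $g\in k[t]$, it sends the element $\beta(g\otimes1)=[t,g\otimes1]$ of $N\cap[C,X]$ to the class of $g$. So $(N\cap[C,X])/[C,N]$ has infinite dimension, a contradiction.

Let $J$ be the largest nilpotent ideal of $C$. In an algebraic algebra, every non-zero-divisor is invertible. By Goldie's theorem, $C/J$ is therefore semisimple. Let $M_n(K)$ be one of its factors, with $K$ a division ring. By Morita equivalence, $K\otimes K$ is a noetherian $K$-bimodule. The kernel of $K\otimes K\to K\otimes_LK$ grows strictly with the subfield $L$ of $K$. So a maximal subfield of $K$ is finitely generated over $k$. Being algebraic, it is finite over $k$. A division ring with a maximal subfield of finite degree over the centre has finite dimension over the centre \cite[§\,15]{La}. Thus $C/J$ is finite-dimensional, and so is $C$, because it is left noetherian.

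\smallskip

{\em Now let $\Lambda\subset\Q$.} By the first case, $C_\Q$ is finite-dimensional and each $C/pC$ is finite. The torsion ideal of $C$ is a finitely generated left ideal. So it is a finitely generated module over a finite ring $C/\nu C$, and it is finite. We may therefore assume that $C$ is torsion-free.

Put $\n=C\cap\operatorname{rad}(C_\Q)$ and $N=\n\otimes C+C\otimes\n\subset X$. As $C/\n$ is torsion-free, $N/(C\otimes\n)\simeq\n\otimes(C/\n)$. This maps to $\n/\n^2$ by $x\otimes\bar y\mapsto yx$. The resulting map $N\to\n/\n^2$ kills $[C,N]$. For $x\in\n$, it sends $x\otimes1-1\otimes x\in N\cap[C,X]$ to the class of $x$. So $\n/\n^2$ is a finitely generated $\Lambda$-module. Since $\n$ is nilpotent, $\n$ is finitely generated too.
\end{proof}

\subsection{Functors of degree at most zero}

The first part of the next proposition uses the obstruction of \cite[Rem.~6.26]{Dj}, namely that $GL_2(\Z)$ is not a noetherian group.

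\begin{pr}\label{low}
Let $A$ be infinite and let $\A\neq0$ be locally noetherian.
\begin{enumerate}
\item Some finitely generated stably null functor $\SA\to\A$ is not noetherian.
\item If every finitely generated functor $\SA\to\A$ of weak degree at most $0$ is almost noetherian, then $A$ satisfies $(E)$.
\end{enumerate}
\end{pr}

\begin{proof}
Fix a noetherian object $B\neq0$ and $n\geq2$. The group $GL_n(A)$ has a strictly increasing sequence of subgroups $H_i$. If $(A,+)$ is not finitely generated, take them in $e_{12}(A)$. Otherwise $A$ contains $\Z$, and $SL_2(\Z)$ contains a free group of infinite rank.

Let $Z(V)$ be the set of morphisms $A^n\to V$ that do not factor through $\iota:A^n\to A^{n+1}$, that is, whose complement has no direct summand isomorphic to $A$. Then $B[Z(-)]$ is a stably null quotient of $B[\SA(A^n,-)]$. The group $GL_n(A)$ acts on it by precomposition, and acts freely on each $Z(V)$. The kernels of $B[Z(-)]\to B[Z(-)/H_i]$ therefore increase strictly at every $V$ with $Z(V)\neq\emptyset$. Taking $V=A^n$ proves 1. Under the hypothesis of 2, we conclude that $Z(A^m)=\emptyset$ for all large $m$.

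Call two morphisms $(v,u),(v',u'):A\to V$ {\em orthogonal} if $uv'=u'v=0$. Let $Y(V)$ be the quotient of $\SA(A,V)$ by the equivalence relation generated by orthogonality. Let $K$ be the kernel of the augmentation $B[Y(-)]\to B$. The map $Y(V)\to Y(V\oplus A)$ is constant, so $K(V)\to K(V\oplus A)$ is zero. Hence $B[Y(-)]$ is finitely generated and of weak degree at most $0$, so it is almost noetherian.

It follows that, in large rank, $K$ is generated by finitely many values $K(A^n)$ with $n\geq2$. For large $m$, every morphism from these $A^n$ to $A^m$ factors through $\iota:A^n\to A^{n+1}$. So $K(A^m)=0$, and $Y(A^m)$ is a single point. By Lemma~\ref{trans}.1, any morphism orthogonal to $\iota:A\to A^m$ lies in the $E_m(A)$-orbit of $\iota$. This orbit is therefore a union of equivalence classes, so it is all of $\SA(A,A^m)$.
\end{proof}

\section{The classification and its applications}

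\begin{proof}[Proof of Theorem~\ref{th2}]
Assertion 1 follows from Theorem~\ref{suff}.2 and Propositions~\ref{trace} and~\ref{Tadm}.

In assertion 2, sufficiency is Theorem~\ref{suff}.3. Conversely, the image under $\pi$ of an almost noetherian functor is noetherian, so the conditions of assertion 1 hold. Property $(E)$ follows from Proposition~\ref{low}.2 if $A$ is infinite, and from Lemma~\ref{trans}.3 if $A$ is finite.

In assertion 3, necessity is Proposition~\ref{low}.1. Sufficiency is the first part of Djament's theorem. It also follows from assertion 2, because over a finite ring a finitely generated functor has noetherian values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Condition 3 is $\Z$-admissibility. It implies condition 1 by Lemma~\ref{trans}.3 and Theorem~\ref{th2}. Condition 1 implies condition 2. Condition 2 implies condition 3 by Theorem~\ref{th2}, since $\Z$ is associated with $\Ab$.
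\end{proof}

Example~\ref{field} gives the answer for coefficients in a field.

\begin{cor}
Let $k$ be a field and $d\geq2$. The category $\Pol_d(\SA,k\text{-}\mathbf{Mod})$ is locally noetherian if and only if $A\otimes k$ has finite dimension over $k$.
\end{cor}

\begin{rem}
For a general target, $(E)$ does not follow from admissibility. Let $A$ be the endomorphism ring of an infinite-dimensional $\F_2$-vector space. Then $A$ is $\Q$-admissible, since $A_\Q=0$. But $A\simeq A^m$ for all $m\geq1$, so there are morphisms $A\to A^m$ with zero complement, and $(E)$ fails.
\end{rem}

\begin{cor}\label{omega}
A finitely generated commutative ring $A$ satisfies the conditions of Theorem~\ref{th1} if and only if $\Omega^1_{A/\Z}$ is a finitely generated abelian group.
\end{cor}

\begin{proof}
For necessity, apply Proposition~\ref{trace} to $X=A\otimes A$ and the diagonal ideal $N=[A,X]$. Here $N/[A,N]=N/N^2=\Omega^1_{A/\Z}$.

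Conversely, suppose that $\Omega^1_{A/\Z}$ is finitely generated as a group. For each prime field $k$, the algebra $A\otimes k$ is finite-dimensional: a quotient domain of positive dimension would have an infinite-dimensional module of differentials. So finitely generated $A$-modules have finite torsion subgroups.

Let $\n$ be the kernel of $A\to A_\Q/\operatorname{rad}(A_\Q)$. The target is étale over $\Q$, so the conormal map $\n/\n^2\to\Omega^1_{A/\Z}\otimes_AA/\n$ has torsion kernel. Hence $\n/\n^2$ is a finitely generated group, and so is each $\n/\n^j$. For large $j$, the ideal $\n^j$ is torsion, hence finite. Thus $\n$ is a finitely generated group.
\end{proof}

\begin{ex}
The rings $\Z[t]$, $\F_p[t]$ and $\Z[1/2][t]/(t^2)$ fail this test. For each of them, the subfunctor of $V\mapsto V\otimes_\Z V^*$ generated by $e_1\otimes e_2^*$ is finitely generated and of weak degree at most $2$. By the proof of Proposition~\ref{trace}, its image in the stable category has the constant object $\Omega^1_{A/\Z}$ as a subquotient, so it is not noetherian. On the other hand, both $\Z[1/2]$ and $\Z[t]/(t^2)$ satisfy the conditions of Theorem~\ref{th1}.
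\end{ex}

\end{document}
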